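\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def \leq {\leqslant}
\def \geq {\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Coverings with large blocks and a prime power theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
A $t$-$(v,k,\lambda)$-covering has more than $\lambda(v/k)^t$ blocks, and Fisher's inequality can be read as a lower bound on the difference. For fixed $t$, and $k/v$ bounded away from $0$ and $1$, we determine the least possible difference up to a polylogarithmic factor. In particular, the Sch\"onheim bound is correct to within a power of $\log\lambda$ whenever $v\geq\lambda$. We also show that, for a real number $x>1$, there are coverings of every strength with $\lambda\to\infty$, $v/k\to x$ and bounded difference if and only if $x$ is a prime power.
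\end{abstract}

\section{Introduction}

Let $t$, $v$, $k$ and $\lambda$ be positive integers with $2\leq t\leq k<v$. A \emph{$t$-$(v,k,\lambda)$-covering} consists of a set $V$ of $v$ \emph{points} and a multiset $\B$ of $k$-subsets of $V$, called \emph{blocks}, such that any $t$ points lie together in at least $\lambda$ blocks. It is a \emph{design} if they always lie in exactly $\lambda$. The \emph{covering number} $C_\lambda(v,k,t)$ is the least possible number of blocks. The standard lower bound is that of Sch\"onheim \cite{Sch},
$$C_\lambda(v,k,t)\geq\left\lceil\frac vk\left\lceil\frac{v-1}{k-1}\cdots\left\lceil\frac{\lambda(v-t+1)}{k-t+1}\right\rceil\cdots\right\rceil\right\rceil .$$
When $k$ is fixed and $v$ is large, covering numbers are well understood through the work of R\"odl \cite{Rod} and Keevash \cite{Kee}. Our subject is the opposite case, in which each block contains a fixed proportion of the points. The Sch\"onheim bound is then $\lambda(v/k)^t+O(1+\lambda/v)$. We define the \emph{surplus} of a covering with $b$ blocks to be
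$$b-\lambda(v/k)^t .$$

The surplus of a design has order $b/v$. So Fisher's inequality $b\geq v$ \cite{Fis} says that it cannot tend to zero. Horsley \cite{Hor} adapted Bose's proof \cite{Bos} of this inequality to coverings with $t=2$ and $\lambda(v-1)<k(k-1)$, and raised the question of larger $t$, which was taken up by Horsley and Singh \cite{HorSin}. For fixed $t$ and $v/k$, these results add a bounded number of blocks to the Sch\"onheim bound. Extremal properties of finite geometries among coverings with $\lambda=1$ were found earlier by Frankl and F\"uredi \cite{FraFur} and F\"uredi \cite{Fur}, among others.

The known upper bounds are much larger. Designs exist when $\lambda$ is suitably divisible and exceeds a sufficiently high power of $v$ \cite{KLP}, but for $t\geq4$ the inequality $b\geq\binom v2$ of Ray-Chaudhuri and Wilson \cite{RayWil} forces their surplus to be of order at least $\sqrt\lambda$. Random blocks give a surplus of $O(\lambda/v+\sqrt{\lambda\log v}+\log v)$, and we know of no earlier construction that beats $\sqrt\lambda$ for general $t$ and $v/k$. Our first result shows that the truth lies close to the lower bounds.

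\begin{theorem}\label{SizeTheorem}
For each integer $t\geq2$ and each $\epsilon>0$ there are positive constants $c$ and $C$ with the following property. If $k\geq t$, $\epsilon\leq k/v\leq1-\epsilon$ and $n=\min(v,\lambda)$, then
$$c\left(1+\frac\lambda v\right)\;\leq\; C_\lambda(v,k,t)-\lambda\left(\frac vk\right)^t\;\leq\; C\left(1+\frac\lambda v\right)(\log 2n)^{2t+2}.$$
\end{theorem}

For these ratios, Theorem \ref{SizeTheorem} determines the covering number to within a power of $\log\lambda$ throughout the range $\lambda(v-1)<k(k-1)$. No divisibility conditions are involved.

It is natural to ask whether the logarithms can be removed, so that bounds of Fisher type would be tight up to an additive constant. Our second result shows that this depends on the arithmetic of $v/k$.

\begin{theorem}\label{PrimeTheorem}
Let $x>1$ be a real number.
\begin{itemize}
\item[(a)] If $x$ is a prime power then, for each $t\geq2$, there is a sequence of $t$-$(v,k,\lambda)$-coverings with $\lambda\to\infty$, $v/k=x$ and bounded surplus.
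\item[(b)] If $x$ is not a prime power then there is an integer $t_0(x)$ such that, for each $t\geq t_0(x)$,
$$C_\lambda(v,k,t)-\lambda(v/k)^t\to\infty\qquad\text{as $\lambda\to\infty$ and $v/k\to x$.}$$
\end{itemize}
\end{theorem}

Part (a) comes from affine geometries and is classical. In part (b) no symmetry or regularity is assumed, and $x$ need not be rational. It implies that for $v\geq\lambda$ the Sch\"onheim bound, and the improvements in \cite{HorSin}, fall short by an unbounded amount. It can be compared with the Dembowski--Wagner theorem \cite{DemWag}, which recovers projective spaces from symmetric designs under exact conditions on triples of points. Here an arbitrary bounded error is allowed, at the price of a larger $t$. Theorem \ref{HalfTheorem} shows that $t_0$ must depend on $x$.

Section \ref{prelimSec} contains two preliminary lemmas, and Section \ref{sizeSec} proves Theorem \ref{SizeTheorem}. The proof of Theorem \ref{PrimeTheorem} is independent of Section \ref{sizeSec} and has three stages. In Section \ref{limitSec} we show that a limit of coverings with bounded surplus carries a substitute for the Fourier expansion. In Section \ref{gridSec} we find an $x\times x\times x$ grid among its frequencies, and in Section \ref{primeSec} we construct translations of this grid.

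\section{Notation and preliminary results}\label{prelimSec}

We write $[m]$ for $\{1,\ldots,m\}$. Let $(V,\B)$ be a $t$-$(v,k,\lambda)$-covering with $b$ blocks. For real functions on $\B$ we use the inner product $\ip fg=\frac1b\sum_{B\in\B}f(B)g(B)$. For $u\in V$, let $a_u$ take the value $v/k$ on the blocks containing $u$ and $0$ on the others. For $U=(u_1,\ldots,u_s)\in V^s$, let $a_U=a_{u_1}\cdots a_{u_s}$. Entries of $U$ may repeat.

\begin{lemma}\label{BasicLemma}
Suppose the covering has surplus $\sigma$.
\begin{itemize}
\item[(a)] If $s\leq t$, then $\ip{a_U}1\geq1-\sigma/b$ for each $U\in V^s$.
\item[(b)] If $2s\leq t$, then the average of $|\ip{a_U-1}{a_W-1}|$ over $U,W\in V^s$ is at most $6\sigma/b$.
\end{itemize}
\end{lemma}

\begin{proof}
For $s=t$, (a) holds because the entries of $U$ lie in at least $\lambda$ blocks. The average of $a_u$ over $u\in V$ is the constant function $1$, so (a) follows for smaller $s$ by averaging. Let $e(U)=\ip{a_U}1-1$. This has average $0$ and is at least $-\sigma/b$, so $|e(U)|$ has average at most $2\sigma/b$. Now (b) follows from $\ip{a_U-1}{a_W-1}=e(U,W)-e(U)-e(W)$.
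\end{proof}

The next lemma shows that vectors satisfying a bound like (b) are close to short combinations from a list of length $O(b)$. As in Bose's argument, the key fact is that the space has dimension only $b$.

\begin{lemma}\label{SparseLemma}
For all $K,\delta>0$ there is an $M$ with the following property. Let $g$ be a random vector taking finitely many values in a $b$-dimensional inner product space, and let $g'$ be an independent copy. Suppose $\|g\|\leq K$ and $\E|\ip g{g'}|\leq K/b$. Then there is a list of at most $Mb$ values of $g$ such that, with probability at least $1-\delta$, $g$ is at distance less than $\delta$ from a combination of at most $M$ members of the list with coefficients in $[-M,M]$.
\end{lemma}

\begin{proof}
Let $\E'$ denote expectation over $g'$ and let $K_1=2K/\delta$. After replacing $g$ by $0$ on an event of probability at most $\delta/2$, we may assume that $b\,\E'|\ip g{g'}|\leq K_1$ always. The operator $Sf=b\,\E'[\ip f{g'}g']$ is positive semidefinite. Its nonzero eigenvalues are those of a weighted Gram matrix with absolute row sums at most $K_1$, so $\|S\|\leq K_1$. Since $S$ has $b$ eigenvalues, for each positive integer $j$ we have
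$$\E\|(1-S/K_1)^jg\|^2=\tfrac1b\,{\rm tr}\big(S(1-S/K_1)^{2j}\big)\leq K_1/(2j).$$
The vector $g-(1-S/K_1)^jg$ is a combination of $Sg,\ldots,S^jg$. So it equals $\E'[w(g,g')g']$ for a function $w$ with $|w|\leq K_2b$ and $\E'|w|\leq K_2$, where $K_2$ depends only on $K$, $\delta$ and $j$.

For $\theta>0$ write $w=w_0+w_1$, where $w_0$ retains the values of modulus less than $\theta b$ and $w_1$ retains the others. By Cauchy--Schwarz,
$$\|\E'[w_0g']\|^2\leq (K_1/b)\,\E'w_0^2\leq K_1K_2\theta .$$
Let $g_1,\ldots,g_{Rb}$ be independent copies of $g$. The sum $\frac1{Rb}\sum_iw_1(g,g_i)g_i$ approximates $\E'[w_1g']$ with mean square error at most $K^2K_2^2/R$. Its coefficients have modulus at most $K_2/R$, and on average at most $RK_2/\theta$ of them are nonzero. Choose $j$ large, then $\theta$ small and $R$ large. Markov's inequality shows that some outcome of $g_1,\ldots,g_{Rb}$, with zeros omitted, is a suitable list.
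\end{proof}

\section{Coverings with small surplus}\label{sizeSec}

We will express the number of blocks containing $t$ given points as a main term plus a sum of Fourier terms, and arrange for every one of those terms to be nonnegative. The estimate for intervals that we use is familiar from the theory of digital nets \cite{DicPil}. We also use Hoeffding's inequality: the mean of $m$ independent variables in $[-1,1]$ falls $\delta$ or more below its expectation with probability at most $\exp(-m\delta^2/2)$.

For $\xi\in\F_2^r$ let $\chi_\xi(y)=(-1)^{\xi\cdot y}$, and for $S\subseteq\F_2^r$ let $\widehat S(\xi)=2^{-r}\sum_{y\in S}\chi_\xi(y)$.

\begin{lemma}\label{ListLemma}
Suppose $2^{-r}\leq p<1$, $0<\gamma\leq p(1-p)/(24r)$ and $M\geq2r/\gamma^2$. There are subsets $S_1,\ldots,S_M$ of $\F_2^r$, each of size $\lfloor p2^r\rfloor$, and positive numbers $\kappa(\xi)$ such that, for all $\xi$,
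$$\max_j|\widehat{S_j}(\xi)|\leq\kappa(\xi)\qquad\text{and}\qquad\frac1M\sum_{j=1}^M\widehat{S_j}(\xi)\geq\gamma\kappa(\xi).$$
\end{lemma}

\begin{proof}
Identify $\F_2^r$ with $\{0,\ldots,2^r-1\}$ by binary expansion, most significant digit first. Let $r_0=\lceil\log_2(1/p)\rceil$. Choose $h$ uniformly from $\{r_0,\ldots,r\}$. Let $S$ consist of the subgroup $T_h=\{0,\ldots,2^{r-h}-1\}$ and a uniformly random cyclic interval in its complement, with the length chosen so that $|S|=\lfloor p2^r\rfloor$.

Take $\kappa(0)=\widehat S(0)$. Suppose that $\xi\neq0$ has its last nonzero digit in position $i$. The sum of $\chi_\xi$ over an initial segment has modulus at most $2^{r-i}$, and $S$ is a disjoint union of at most three intervals. Hence $|\widehat S(\xi)|\leq\kappa(\xi)$, where $\kappa(\xi)=6\cdot2^{-i}$.

Given $h$, the expected indicator function of $S$ is $\rho+(1-\rho)1_{T_h}$ for some $\rho\leq p$. Its coefficient at $\xi$ is $(1-\rho)2^{-h}$ if $h\geq i$, and $0$ otherwise. The contribution of $h=\max(i,r_0)$ gives
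$$\E\widehat S(\xi)\geq p(1-p)2^{-i}/(2r)\geq2\gamma\kappa(\xi).$$
So $M$ independent copies of $S$ fail with probability at most $2^r\exp(-M\gamma^2/2)<1$.
\end{proof}

In the next lemma, block sizes are controlled by deleting subspaces from several copies of a vector space. This is the device used in the codes of Solomon and Stiffler \cite{SolSti}.

\begin{lemma}\label{PieceLemma}
In addition to the hypotheses of Lemma \ref{ListLemma}, suppose that $M\geq2t^2\gamma^{-t}$, $N\geq r2^r$ and $m>8t\gamma^{-2t}\ln(NM2^r)$. Then there is a collection of fewer than $m2^r$ subsets of $[N]\times[M]$, each of size at most $pNM$, such that any $t$ points lie in at least $m(2^rp^t-t-1)$ of them.
\end{lemma}

\begin{proof}
Identify $\F_2^r$ with the additive group of the field $F$ of order $2^r$. Write $N=c2^r-\sum_{j\in J}2^j$ with $J\subseteq\{0,\ldots,r-1\}$, and let $W_j$ be an additive subgroup of order $2^j$. Since $c\geq r$, there is a list $\theta_1,\ldots,\theta_N$ in which each $\theta\in F$ occurs exactly $c-|\{j\in J:\theta\in W_j\}|$ times.

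Take $S_1,\ldots,S_M$ from Lemma \ref{ListLemma}. For $i\in[N]$ and $q\in[m]$, let $S_{i,1,q},\ldots,S_{i,M,q}$ be a uniformly random rearrangement of these sets, independently for each pair $(i,q)$. For $y\in F$ and $q\in[m]$ define
$$B(y,q)=\{(i,j):\theta_iy\in S_{i,j,q}\}.$$
Our collection consists of the sets $B(y,q)$ with $y\neq0$.

Let $f=\frac1M\sum_j1_{S_j}$, and let $p'\leq p$ be its mean. The Fourier coefficients of $f$ are nonnegative, so its mean on any subgroup is at least $p'$. Thus, for $y\neq0$,
$$|B(y,q)|=M\Big(c\sum_{\theta\in F}f(\theta y)-\sum_{j\in J}\sum_{\theta\in W_j}f(\theta y)\Big)\leq p'NM.$$

Now fix distinct points $(i_1,j_1),\ldots,(i_t,j_t)$. The number of pairs $(y,q)$, including those with $y=0$, for which $B(y,q)$ contains them all is
\begin{equation}\label{FourierCount}
2^r\sum_{(\xi_1,\ldots,\xi_t)}\ \sum_{q=1}^m\ \prod_{l=1}^t\widehat{S_{i_l,j_l,q}}(\xi_l),
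\end{equation}
where the outer sum is over the tuples for which the character $y\mapsto\prod_l\chi_{\xi_l}(\theta_{i_l}y)$ is trivial. Fix a tuple and divide by $\prod_l\kappa(\xi_l)$. The $m$ products become independent variables in $[-1,1]$. If the $t$ sets in a product were drawn from the list independently, its expectation would be at least $\gamma^t$. Their actual joint distribution is within total variation distance $\binom t2/M$ of this, so the expectation is at least $\gamma^t-t^2/M\geq\gamma^t/2$. Hence the sum over $q$ is negative with probability at most $\exp(-m\gamma^{2t}/8)<(NM2^r)^{-t}$.

We can therefore choose the rearrangements so that none of these sums is negative, for any points and any tuple. Then \eqref{FourierCount} is at least the contribution of the zero tuple, which is at least $m2^r(p-2^{-r})^t\geq m(2^rp^t-t)$. Discarding $y=0$ loses at most $m$.
\end{proof}

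\begin{proof}[{\bf Proof of Theorem \ref{SizeTheorem}}]
Let $x=v/k$. Implied constants depend only on $t$ and $\epsilon$.

\noindent{\bf Lower bound.} Take a covering with $b$ blocks and surplus $\sigma$. Counting $t$-subsets gives $b\geq\lambda x^{t-1}\frac{v-1}{k-1}$, and so $\sigma\geq\lambda(x-1)/v$. The Gram matrix of the functions $a_u-1$ has trace $v(x-1)$ and rank at most $b$, so the mean square of its entries is at least $(x-1)^2/b$. These entries have modulus at most $x^2$, and Lemma \ref{BasicLemma}(b) gives $\sigma\geq(x-1)^2/(6x^2)$.

\noindent{\bf Upper bound.} Splitting the points into $O(1)$ parts of size at most $k/t$ shows that $C_\lambda(v,k,t)=O(\lambda)$. Since $\lambda/n\leq1+\lambda/v$, we may assume that $n$ is large. Let
$$R=\log_2n,\qquad\gamma=\frac{\epsilon^2}{48R},\qquad M=\lceil2t^2\gamma^{-t}R\rceil,\qquad m=\lceil33t\gamma^{-2t}R\rceil,$$
and let $s=\lceil v/n^2\rceil$, $N=\lceil v/(sM)\rceil$ and $p=k/(sNM)$. Then
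$$v\leq sNM\leq v(1+2M/n),\qquad n/2\leq NM\leq n^3,\qquad\epsilon/2\leq p\leq1-\epsilon.$$
Let $r_1$ be least with $2^{r_1}p^t\geq2(t+1)$, and let $r_2$ be greatest with $r_22^{r_2}\leq n/(2M)$. Lemma \ref{PieceLemma} applies for each $r\in\{r_1,\ldots,r_2\}$. It gives a collection of at most $p^{-t}(\lambda_r+(t+1)m)$ sets covering each $t$-subset at least $\lambda_r=m(2^rp^t-t-1)$ times.

We have $\lambda_{r_1}=O(m)$ and $0<\lambda_r<\lambda_{r+1}\leq3\lambda_r$. So we can greedily choose $O(R+\lambda/\lambda_{r_2})$ of the numbers $\lambda_r$, with repetition, whose sum lies between $\lambda$ and $\lambda+\lambda_{r_1}$. The corresponding collections together cover each $t$-subset at least $\lambda$ times, and the number of sets in them is at most
$$p^{-t}\lambda+O(mR+\lambda2^{-r_2})=\lambda x^t+O(mR+\lambda MR/n)=\lambda x^t+O(R^{2t+2}+R^{t+2}\lambda/n).$$
Finally, replace each point by $s$ copies, discard all but $v$ points, and enlarge each set to size $k$.
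\end{proof}

\section{Limits of coverings with bounded surplus}\label{limitSec}

In this section and the next we fix $t$ and a real number $x>1$, and we suppose there is a sequence of $t$-$(v,k,\lambda)$-coverings with $\lambda\to\infty$, $v/k\to x$ and bounded surplus.

Taking an ultraproduct gives a hyperfinite covering $(V,\B)$ in which $b$ is infinite, $v/k$ has standard part $x$, and the surplus is bounded. From now on \emph{bounded} means at most a standard real in modulus, and $C$ denotes a standard integer that may change from line to line. Give $\B$ and $Z=V^4$ the Loeb measures \cite{Loe} arising from their uniform distributions. Bounded internal functions on $\B$ are regarded, through their standard parts, as elements of $H=L^2(\B)$.

We code finite objects, including rational-valued functions, by integers. An object is \emph{definable from $y$} if it is obtained from $y$ and the covering by a function that is first-order definable in arithmetic without parameters. It is \emph{definable} if no $y$ is needed. What matters is that there are only countably many such functions, and that they allow composition, finite sums, and the selection of the first object with a definable property.

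A \emph{variable} is a definable function on $Z$, and an \emph{event} is a definable subset of $Z$. In this section $\Prob$ and $\E$ refer to the internal uniform distribution on $Z$. By Markov's inequality, almost every $z\in Z$ has the following property.
\begin{itemize}
\item[(T)] For each nonnegative variable $Y$ there is a $C$ such that $Y(z)\leq C\,\E Y$.
\end{itemize}
We fix such a $z$, which we also require to avoid the countably many null sets described in the proof of Lemma \ref{DecompLemma}.

For a variable $\alpha$, define $h(\alpha)=-\log\Prob(\alpha=\alpha(z))$, as an element of the ordered group of hyperreals modulo the bounded ones. This is a form of fine pseudofinite dimension (see \cite{Hru}). Let $h(\alpha\mid\beta)=h(\alpha,\beta)-h(\beta)$, which is nonnegative, and let $\ell>0$ be the class of $\log b$. The following hold.
\begin{itemize}
\item[(H1)] $h(\alpha\mid\beta,\gamma)\leq h(\alpha\mid\beta)$. Thus $h$ obeys the usual Shannon inequalities.
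\item[(H2)] If $\alpha$ takes at most $Cb$ values, then $h(\alpha)\leq\ell$.
\item[(H3)] If an event $W$ contains $z$, then $\Prob(W\mid\alpha=\alpha(z))\geq1/C$ for some $C$.
\item[(H4)] $h(\alpha\mid\beta)=0$ if and only if $\alpha(z)$ is definable from $\beta(z)$.
\end{itemize}
For the first three, apply (T) to $\Prob(\alpha\mid\beta)/\Prob(\alpha\mid\beta,\gamma)$, to $1/\Prob(\alpha)$ and to $1_W/\Prob(W\mid\alpha)$, whose means are at most $1$, $Cb$ and $1$. Here $\Prob(\alpha)$ denotes the variable $z'\mapsto\Prob(\alpha=\alpha(z'))$, and similarly for the others. For (H4), if $h(\alpha\mid\beta)=0$, then $\alpha(z)$ is one of at most $C$ values having conditional probability at least $1/C$ given $\beta=\beta(z)$. Conversely, if $\alpha(z)=F(\beta(z))$, apply (H3) to the event $\alpha=F(\beta)$.

We write $\alpha\preceq\beta$ if $h(\alpha\mid\beta)=0$, and $\alpha\perp\beta$ if $h(\alpha\mid\beta)=h(\alpha)$. Let $H_\alpha$ be the closed span in $H$ of the bounded functions definable from $\alpha(z)$. It is the $L^2$ space of a $\sigma$-algebra, so the orthogonal projection $Q_\alpha$ onto it is a conditional expectation. If $\alpha\preceq\beta$, then $H_\alpha\subseteq H_\beta$.

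Suppose we assign to each value $y$ of $\alpha$, definably, a probability distribution $\nu_y$ on $V^s$, in such a way that
\begin{equation}\label{tame}
\sum_y\Prob(\alpha=y)\,\nu_y(U)\leq Cv^{-s}\qquad\text{for all }U\in V^s.
\end{equation}
Let $g_y=\sum_U\nu_y(U)(a_U-1)$. We call the vector $g_{\alpha(z)}\in H_\alpha$ \emph{$\alpha$-tame}, and we let $\K_s(\alpha)$ be the closure of the set of all such vectors. This is a convex set of uniformly bounded functions, and $\K_s(\alpha)\subseteq\K_{s+1}(\alpha)$ because a uniform coordinate can be appended to $U$. When $\alpha$ is the identity on $Z$ we write simply \emph{tame} and $\K_s$. Every $\K_s(\alpha)$ is contained in $\K_s$.

\begin{lemma}\label{ClosureLemma}
\begin{itemize}
\item[(a)] If $g\in\K_s$, then $Q_\alpha g\in\K_s(\alpha)$.
\item[(b)] If $\alpha\perp\beta$, $g\in\K_s(\alpha)$ and $g'\in\K_{s'}(\beta)$, then $(1+g)(1+g')-1\in\K_{s+s'}$.
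\end{itemize}
\end{lemma}

\begin{proof}
By continuity it suffices to treat tame vectors.

For (a), let $g=g_z$ arise from distributions $\nu_{z'}$ with $z'\in Z$. Take a standard rational $\delta>0$ and finitely many bounded functions $f_i=F_i(\alpha(z))$ definable from $\alpha(z)$. Choose standard rationals $\rho_i$ with $|\ip g{f_i}-\rho_i|<\delta$. The event
$$W=\{z':|\ip{g_{z'}}{F_i(\alpha(z'))}-\rho_i|<\delta\text{ for all }i\}$$
contains $z$, so we may take $C$ as in (H3). If $\Prob(W\mid\alpha=y)\geq1/C$, let $\nu'_y$ be the average of $\nu_{z'}$ over those $z'\in W$ with $\alpha(z')=y$. Otherwise let $\nu'_y$ be uniform. These distributions satisfy \eqref{tame}, and the resulting $\alpha$-tame vector $g'$ has $|\ip{g'-g}{f_i}|\leq2\delta$ for each $i$. It follows that $Q_\alpha g$ is in the weak closure of $\K_s(\alpha)$. A closed convex set is weakly closed, so (a) holds.

For (b), assign to a value $(y,y')$ of $(\alpha,\beta)$ the product of the two given distributions if $\Prob(\alpha=y,\beta=y')\leq C\,\Prob(\alpha=y)\Prob(\beta=y')$, and the uniform distribution otherwise. Then \eqref{tame} holds. Because $\alpha\perp\beta$, the first case applies at $z$ when $C$ is large enough.
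\end{proof}

A \emph{cell} is a variable $c$ with $h(c)=\ell$. If $c$ and $c'$ are cells with $c\preceq c'$, then also $c'\preceq c$, and we regard them as the same cell. Let $P_c$ be the space of vectors in $H_c$ that are orthogonal to $H_\alpha$ whenever $c\not\preceq\alpha$. Thus
\begin{equation}\label{pure}
\text{$Q_\alpha$ acts on $P_c$ as the identity if $c\preceq\alpha$, and as zero otherwise.}
\end{equation}
In particular, the spaces $P_c$ are orthogonal to each other and to the constants. Cells will play the part of frequencies. The following decomposition is in the spirit of the asymptotically free decompositions of Chevalier and Hrushovski \cite{CheHru}, although we do not use their results.

\begin{lemma}\label{DecompLemma}
If $2s\leq t$, then $\K_s\subseteq\bigoplus_cP_c$, and $\ip g{g'}\geq0$ for all $g,g'\in\K_s$.
\end{lemma}

\begin{proof}
First let $\beta$ be a variable with $h(\beta)\leq\ell$, let $g_{\beta(z)}$ be $\beta$-tame, and write $\pi(y)=\Prob(\beta=y)$. By \eqref{tame} and Lemma \ref{BasicLemma}(b), $\sum_{y,y'}\pi(y)\pi(y')|\ip{g_y}{g_{y'}}|\leq C/b$. So by (T) there is a $C$ for which $\beta(z)$ belongs to
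$$Y=\Big\{y:\ \pi(y)\geq\frac1{Cb}\ \text{ and }\ \sum_{y'}\pi(y')|\ip{g_y}{g_{y'}}|\leq\frac Cb\Big\}.$$
For $y\in Y$ we have $\|g_y\|^2\leq C/(b\pi(y))$. Hence $\K_s(\beta)=\{0\}$ if $h(\beta)<\ell$.

The Gram matrix of $(g_y)_{y\in Y}$ has absolute row sums at most $C^2$, so $\sum_{y\in Y}\ip{g_y}f^2\leq C^2\|f\|^2$ for every internal $f$. Suppose $f$ is bounded and definable from $\alpha(z)$, and that $|\ip{g_{\beta(z)}}f|\geq\delta$ for a standard rational $\delta>0$. Only boundedly many $y\in Y$ satisfy $|\ip{g_y}f|\geq\delta$, so $\beta(z)$ is definable from $\alpha(z)$. Hence $\K_s(c)\subseteq P_c$ for each cell $c$.

Now let $g=g_z$ be tame. By Lemma \ref{ClosureLemma}(a) and the above, $Q_cg\in P_c$ for each cell $c$, and $g-\sum_cQ_cg$ is orthogonal to $H_\beta$ whenever $h(\beta)\leq\ell$. To prove $g=\sum_cQ_cg$, it remains to show that $g$ is in the closed span of these spaces $H_\beta$.

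Apply Lemma \ref{SparseLemma} to the family $(g_{z'})_{z'\in Z}$, with a standard rational $\delta$ and with rational coefficients. Take the first suitable list and, for each $z'$, the first suitable combination where one exists. The position in the list of each term is a variable taking at most $Cb$ values, and the listed vector is definable from that position. So, by (H2), $g_z$ is within $\delta$ of the required span unless $z$ lies in an exceptional event of probability at most $\delta$. The points that are exceptional for all sufficiently small $\delta$ form a null set. There is one such set for each of the countably many definable families, and $z$ was chosen to avoid them.

Finally, $g,g'\in\K_s$ have mean zero by what we have proved, and $\ip{1+g}{1+g'}\geq1$ by Lemma \ref{BasicLemma}(a). Thus $\ip g{g'}\geq0$.
\end{proof}

\section{A grid of cells}\label{gridSec}

Assume $t\geq8$, and let $u_0,u_1,u_2,u_3$ be the coordinate variables on $Z$. For $I\subseteq[3]$, let $u_I=(u_j)_{j\in I}$ and $A_I=\prod_{j\in I}a_{u_j(z)}$. We write $u=u_{[3]}$, $u_{-j}=u_{[3]\setminus\{j\}}$ and $A=A_{[3]}$. In $H$ we have $A_IA=x^{|I|}A$. Also $A_I-1\in\K_3(u_I)$, so by \eqref{pure} its nonzero components belong to cells $d\preceq u_I$. Write
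$$A=1+\sum_{d\in D}\psi_d,\qquad\text{where }0\neq\psi_d\in\K_3(d)\subseteq P_d\text{ and }d\preceq u .$$

Call a cell $c$ \emph{free} if $c\perp u$. For free cells, write $c\equiv_Ic'$ if $c'\preceq(c,u_I)$. This is an equivalence relation because $h(c,u_I)=h(c',u_I)$, and $\equiv_\emptyset$ is equality. Since $c,u_1,u_2,u_3$ are jointly independent, (H1) shows that
\begin{equation}\label{meet}
\text{if $c\equiv_Ic'$ and $c\equiv_Jc'$, then $c\equiv_{I\cap J}c'$.}
\end{equation}
We say that $d\in D$ \emph{joins} free cells $c$ and $c'$ if $c'\preceq(c,d)$, $c\preceq(c',d)$ and $d\preceq(c,c')$. This forces $c\neq c'$.

\begin{lemma}\label{JoinLemma}
\begin{itemize}
\item[(a)] If $d$ joins $c$ and $c'$, $\alpha\preceq u$ and $c'\preceq(c,\alpha)$, then $d\preceq\alpha$. In particular, at most one cell joins $c$ and $c'$.
\item[(b)] For $d\in D$ and $j\in[3]$, either $d\preceq u_{-j}$ or $d\perp u_{-j}$.
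\end{itemize}
\end{lemma}

\begin{proof}
In (a) we have $d\preceq(c,\alpha)$ and $c\perp(d,\alpha)$, so $h(d\mid\alpha)=h(d\mid c,\alpha)=0$.

For (b), let $f_I=\prod_{i\in I}(A_{\{i\}}-1)$. Since $A-1=\sum_{I\neq\emptyset}f_I$, some $I$ has $\ip{f_I}{\psi_d}\neq0$. If $j\notin I$, then $d\preceq u_{-j}$ by \eqref{pure}. If $j\in I$, then $A_{\{j\}}-1$ is not orthogonal to $f_{I\setminus\{j\}}\psi_d\in H_{(d,u_{-j})}$. So some cell $e\preceq u_j$ satisfies $e\preceq(d,u_{-j})$, and $h(d\mid u_{-j})\geq h(e\mid u_{-j})=\ell$.
\end{proof}

We denote the cell joining $c$ and $c'$, when there is one, by $d(c,c')$. The next lemma describes multiplication by $A$.

\begin{lemma}\label{StepLemma}
Let $c$ be a free cell and let $g\in\K_s(c)$, where $2(s+3)\leq t$. Write $g_{c'}=Q_{c'}(Ag)$.
\begin{itemize}
\item[(a)] $Ag=\sum_{c'}g_{c'}$, where the sum is over free cells and $g_{c'}\in\K_{s+3}(c')$ for each of them.
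\item[(b)] $\sum_{c'\equiv_Ic}g_{c'}=A_Ig$ for each $I\subseteq[3]$.
\item[(c)] If $c'\neq c$ and $g_{c'}\neq0$, then $d(c,c')$ exists. For each $d\in D$, the sum of the $g_{c'}$ with $d(c,c')=d$ is $\psi_dg$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $Ag=(A(1+g)-1)-(A-1)$, and the first bracket is in $\K_{s+3}$ by Lemma \ref{ClosureLemma}(b). So $Ag\in\bigoplus_{c'}P_{c'}$. If $g_{c'}\neq0$, then $\ip{Ag}{g_{c'}}=\ip g{Ag_{c'}}\neq0$, and \eqref{pure} gives both $c'\preceq(c,u)$ and $c\preceq(c',u)$. Thus $h(c'\mid u)=\ell$ and $c'$ is free. For free $c'$ we have $Q_{c'}(A-1)=0$, so (a) follows from Lemma \ref{ClosureLemma}(a).

Let $\alpha=(c,u_I)$. By \eqref{pure}, the sum in (b) is $Q_\alpha(Ag)=A_Ig\cdot Q_\alpha A_{[3]\setminus I}$. The last factor is $1$, because $\alpha\perp u_{[3]\setminus I}$ and so no cell is determined by both.

For (c), Lemmas \ref{ClosureLemma}(b) and \ref{DecompLemma} show that $\psi_dg\in\bigoplus_{c'}P_{c'}$. If its component $g'$ in $P_{c'}$ is nonzero, then the product $\psi_dgg'$ of three bounded functions has nonzero mean. Applying \eqref{pure} to each factor shows that $d$ joins $c$ and $c'$. Now (c) follows from $Ag=g+\sum_d\psi_dg$ and the uniqueness in Lemma \ref{JoinLemma}(a).
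\end{proof}

We use these facts to construct a random sequence of cells all of whose subsequences of a given length have the same distribution. Infinite sequences of this kind are exchangeable, by a theorem of Ryll-Nardzewski \cite{Ryl}. That theorem suggested the next proof, but a second moment estimate will be enough.

\begin{lemma}\label{GridLemma}
If $t$ is sufficiently large in terms of $x$, then $x$ is an integer and there is a set $X$ of free cells, identified with $[x]^3$, that has the following properties.
\begin{itemize}
\item[(G1)] Any two distinct members of $X$ are joined.
\item[(G2)] For $y,y'\in X$, we have $y\equiv_Iy'$ if and only if $y$ and $y'$ agree in all coordinates outside $I$.
\item[(G3)] If $y,w,y'\in X$ and $y\neq w\neq y'$, then some $w'\in X$ has $d(y,w')=d(w,y')$ and $d(w',y')=d(y,w)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $n$ be an integer, to be chosen in terms of $x$, and suppose $t\geq6n+8$. The vector $a_{u_0(z)}-1\in\K_1(u_0)$ is nonzero, since its values are $-1$ and $x-1$. So it has a nonzero component $g\in\K_1(c_0)$ for some cell $c_0\preceq u_0$, and $c_0$ is free. For $r\leq n$ and free cells $c_1,\ldots,c_r$, define
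$$\omega(c_1,\ldots,c_r)=x^{-3r}\|g\|^{-2}\,\ip g{AQ_{c_r}AQ_{c_{r-1}}\cdots AQ_{c_1}Ag},$$
where $A$ acts by multiplication.

We may apply $Q_{c_0}$ to the second argument without changing the inner product. So Lemmas \ref{StepLemma}(a) and \ref{DecompLemma} show that $\omega\geq0$, and Lemma \ref{StepLemma}(b) with $I=\emptyset$ shows that $\omega=1$ when $r=0$. Since $A^2=x^3A$, summing over any one argument of $\omega$ simply deletes that argument. Thus $\omega$ defines a random sequence $(c_1,\ldots,c_n)$ of cells, and also gives the distribution of each of its subsequences. For the rest of this proof, probabilities and expectations refer to this sequence.

Let $p_I=x^{|I|-3}$. Lemma \ref{StepLemma}(b) and $A_IA=x^{|I|}A$ give, for distinct $i,j,l$,
$$\Pr(c_i\equiv_Ic_j)=p_I\qquad\text{and}\qquad\Pr(c_i\equiv_Ic_j\equiv_Ic_l)=p_I^2.$$
For $J\subseteq[n]$, let $\theta_{I,J}(c)$ be the proportion of $j\in J$ with $c_j\equiv_Ic$. On expanding the square, the cross terms vanish and we obtain
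\begin{equation}\label{variance}
\E\big(\theta_{I,J}(c_i)-p_I\big)^2\leq1/|J|\qquad\text{for each }i\in[n].
\end{equation}

Next let $d,e\in D$, and write $g_1=Q_{c_1}Ag$. By Lemma \ref{StepLemma}(c), the sum of $Q_{c_3}AQ_{c_2}Ag_1$ over the cells $c_2$ with $d(c_1,c_2)=d$ and $d(c_2,c_3)=e$ is $Q_{c_3}(\psi_e\psi_dg_1)$. This is symmetric in $d$ and $e$, so every subsequence has the following property.
\begin{itemize}
\item[($*$)] Given all its terms except the second, the cells joining its first term to its second and its second to its third are as likely to be $(d,e)$ as $(e,d)$.
\end{itemize}

Let $I$ range over $\emptyset$ and the three $2$-subsets of $[3]$. Choose $0<\eta<x^{-3}$ so small that the interval from $1/(p_I+\eta)$ to $1/(p_I-\eta)$ contains no integer other than possibly $1/p_I$. Let $n=3m+m'$, and split $[n]$ into consecutive intervals $J_1,J_2,J_3$ of length $m$ followed by $J_4$ of length $m'$. Let $X$ be the random set of free cells $c$ with $|\theta_{I,J_4}(c)-p_I|<\eta$ for all four $I$. By \eqref{variance}, $\Pr(c_i\notin X)\leq4/(\eta^2m')$. Consider the following conditions.
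\begin{itemize}
\item[(i)] $c_1,\ldots,c_{3m}\in X$.
\item[(ii)] For each $I$ and each $J\in\{J_1,J_2,J_3\}$, the average of $\theta_{I,J}(c_i)$ over $i\in J$ is less than $p_I+\eta$.
\item[(iii)] For $(i,j,l)\in J_1\times J_2\times J_3$ with $c_i\neq c_j\neq c_l$, some $w'\in X$ has $d(c_i,w')=d(c_j,c_l)$ and $d(w',c_l)=d(c_i,c_j)$.
\end{itemize}
Condition (iii) makes sense because, by Lemma \ref{StepLemma}(c), any two distinct cells in an outcome of positive probability are joined.

Condition (i) fails with probability at most $12m/(\eta^2m')$. By \eqref{variance}, (ii) fails with probability at most $12/(\eta^2m)$. For (iii), apply ($*$) to the subsequence indexed by $\{i,j,l\}\cup J_4$, noting that $X$ depends only on the terms in $J_4$. This shows that (iii) fails at $(i,j,l)$ with probability at most $\Pr(c_j\notin X)$, and hence fails with probability at most $4m^3/(\eta^2m')$ in all. Choosing first $m$ and then $m'$ large, we can fix an outcome of positive probability satisfying all three conditions.

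By (ii) and Cauchy--Schwarz, the terms in each of $J_1,J_2,J_3$ meet more than $1/(p_I+\eta)$ classes of $\equiv_I$. By its definition, $X$ meets fewer than $1/(p_I-\eta)$ classes. In view of (i), all these numbers equal $1/p_I$. Thus $x$ is an integer, $|X|=x^3$, and every member of $X$ occurs in each of $J_1,J_2,J_3$. This gives (G1) and (G3).

Define the $j$th coordinate of a member of $X$ to be its class under $\equiv_{[3]\setminus\{j\}}$. Each coordinate takes $x$ values. By \eqref{meet} the coordinates identify $X$ with $[x]^3$, and (G2) holds.
\end{proof}

\section{Ratios that admit bounded surplus}\label{primeSec}

The last stage imitates the proof that a finite abelian group with a nontrivial partition into subgroups is elementary abelian \cite{You}. We first have to construct the groups.

\begin{lemma}\label{PrimeLemma}
If a set $X$ as in Lemma \ref{GridLemma} exists, then $x$ is a prime power.
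\end{lemma}

\begin{proof}
A \emph{$j$-line} is a set of $x$ members of $X$ that differ only in coordinate $j$. By (G2) and Lemma \ref{JoinLemma}, distinct $y,y'\in X$ agree outside $I$ if and only if $d(y,y')\preceq u_I$, and if they differ in coordinate $j$ then $d(y,y')\perp u_{-j}$. We also have the following.
\begin{itemize}
\item[($**$)] If $y$ and $y'$ are on one $j$-line and $y'\preceq(y,\alpha)$, where $\alpha\preceq u$ and $\alpha\perp u_j$, then $y=y'$.
\end{itemize}
Otherwise the cell $d(y,y')$ would be determined by each of the independent variables $\alpha$ and $u_j$.

\noindent{\bf Matchings between lines.} Let $L$ and $L'$ be distinct $1$-lines, and let $d=d(w,y')$ for some $w\in L$ and $y'\in L'$. Then $d\perp u_1$. For each other $y\in L$, (G3) provides $w'$ with $d(y,w')=d$ and $d(w',y')=d(y,w)\preceq u_1$, so that $w'\in L'$. By ($**$), no member of either line is joined by $d$ to two members of the other. Thus the pairs joined by $d$ form a bijection $L\to L'$. Let $\Gamma(L,L')$ be the set of bijections obtained in this way. Each pair in $L\times L'$ belongs to exactly one of them, so $|\Gamma(L,L')|=x$.

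Let $\Pi=[x]^2\times\{1\}$ and fix a $1$-line $L^*$ outside $\Pi$. Let $L,L'\subseteq\Pi$ be distinct $1$-lines, and suppose $\gamma\in\Gamma(L,L')$ and $\tau\in\Gamma(L',L^*)$ arise from the cells $d$ and $e$. We have $d\preceq(u_1,u_2)$, $d\perp u_1$ and $e\perp(u_1,u_2)$, so $(d,e)\perp u_1$. Let $\rho\in\Gamma(L,L^*)$ agree with $\tau\gamma$ at one point. By Lemma \ref{JoinLemma}(a), $\rho$ arises from a cell determined by $(d,e)$. Hence $\tau\gamma y\preceq(\rho y,d,e)$ for every $y\in L$, and ($**$) gives $\tau\gamma=\rho$. Comparing sizes, we find that
\begin{equation}\label{compose}
\tau\,\Gamma(L,L')=\Gamma(L,L^*)=\Gamma(L',L^*)\,\gamma
\end{equation}
for all such $\gamma$ and $\tau$.

\noindent{\bf Translations.} Let $G=\{\rho'\rho^{-1}:\rho,\rho'\in\Gamma(L,L^*)\}$. By the second equality in \eqref{compose}, $G$ does not depend on the $1$-line $L\subseteq\Pi$. Writing its elements in terms of $L'$ and using the first equality, we see that $G\,\Gamma(L,L^*)=\Gamma(L,L^*)$. So $G$ is a group, and it acts regularly on $L^*$. The centraliser of a regular permutation group is also regular. Thus, for any prime $p$ dividing $x$, there is a permutation $\pi$ of $L^*$ that commutes with $G$ and has all its cycles of length $p$.

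Define a permutation $f_1$ of $\Pi$ by letting it act on each $1$-line $L$ as $\rho^{-1}\pi\rho$, where $\rho\in\Gamma(L,L^*)$. The choice of $\rho$ is immaterial, and \eqref{compose} shows that $f_1\gamma=\gamma f_1$ for each $\gamma\in\Gamma(L,L')$. That is, $d(f_1y,f_1y')=d(y,y')$ whenever $y,y'\in\Pi$ differ in the second coordinate. In particular $f_1$ maps $2$-lines to $2$-lines. So it fixes the second coordinate and acts on the first by a single permutation whose cycles all have length $p$.

Suppose that a different prime $p'$ also divides $x$. By symmetry there is a permutation $f_2$ of $\Pi$ that acts only on the second coordinate, with cycles of length $p'$, and preserves $d(y,y')$ whenever $y$ and $y'$ differ in the first coordinate. Let $f=f_1f_2$, let $y\in\Pi$ and let $d=d(y,fy)$. Since $y$ and $fy$ differ in both coordinates, $d\perp u_2$ and $d(f^iy,f^{i+1}y)=d$ for all $i$. Hence $f^py\preceq(y,d)$. But $f^py=f_2^py$ is a different member of the $2$-line through $y$, which contradicts ($**$).
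\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{PrimeTheorem}}]
For (a), let $x=q$ and take the affine hyperplanes of $\F_q^r$ as blocks, where $r>t$. There are $q(q^r-1)/(q-1)$ of them, and any $t$ points lie in at least $\lambda=(q^{r-t+1}-1)/(q-1)$. The surplus is $(q^t-q)/(q-1)$ for every $r$.

For (b), let $t_0(x)$ be large enough for Lemma \ref{GridLemma}. If the conclusion failed for some $t\geq t_0(x)$, there would be a sequence of coverings as in Section \ref{limitSec}. Lemmas \ref{GridLemma} and \ref{PrimeLemma} would then show that $x$ is a prime power.
\end{proof}

No single value of $t_0$ serves for all $x$, as the following construction shows.

\begin{theorem}\label{HalfTheorem}
Let $t\geq2$ and let $q\geq2^{t-1}$ be an odd prime power. There is a sequence of $t$-$(v,k,\lambda)$-coverings with $\lambda\to\infty$, $v/k=q/2$ and bounded surplus.
\end{theorem}

\begin{proof}
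Let $V=\F_q^r$ with $r>t$. Take a block $\{y:w\cdot y\in S\}$ for each nonzero $w\in V$ and each $2$-subset $S$ of $\F_q$. Fix $t$ points. Let $n_0$ be the number of $w\in V$ for which $y\mapsto w\cdot y$ is constant on them. For each of their $2^{t-1}-1$ partitions $\pi$ into two parts, let $n_\pi$ be the number of $w$ for which it is constant on both parts. Then $n_0\geq q^{r-t+1}$ and $n_\pi\geq q^{r-t+2}$. After removing the contribution of $w=0$, the number of blocks containing the points is
$$\sum_\pi(n_\pi-n_0)+(q-1)(n_0-1)=\sum_\pi n_\pi+(q-2^{t-1})n_0-(q-1).$$
This is at least $\lambda=(q-1)(2^{t-1}q^{r-t+1}-1)$. There are $\binom q2(q^r-1)$ blocks, so the surplus is $(q-1)(q/2)^t-\binom q2$ for every $r$.
\end{proof}

\section{Conclusion}

The proof of Theorem \ref{PrimeTheorem}(b) gives no rate of growth, while Theorem \ref{SizeTheorem} shows that for $v\geq\lambda$ the growth is at most polylogarithmic. It would be interesting to know whether a power of $\log\lambda$ is the right answer. The best value of $t_0(x)$ is also open, and Theorem \ref{HalfTheorem} shows that it can exceed $\log_2x$. Finally, our results concern large $\lambda$ and a fixed ratio $v/k$. They do not improve the known bounds for $\lambda=1$, and they have no bearing on the prime power conjecture for projective planes.

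\end{document}
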